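\documentclass[pra,twocolumn,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}
\title{Exact relativistic invariance of quantum information in wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the spins of $N$ indistinguishable particles, prepared
  in suitably shaped normalizable wave packets, can carry
  $N-O(\log N)$ qubits that are exactly invariant under all
  Poincar\'e transformations.  The packets may have any momentum
  spread, and for large $N$ they can be taken arbitrarily close to any
  given lattice of packets.  A logarithmic loss is unavoidable for
  these packets.  The result holds for massive spin-1/2 particles and
  for photons, and arbitrary errors on $t$ particles can also be
  corrected at a further cost of $O(t\log N)$ qubits.
\end{abstract}

\maketitle

\section{Introduction}

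Parties who exchange quantum systems over long distances will often be
in relative motion, and they may not know how their inertial frames
are related.  Spin is then an awkward carrier of information.  A boost
rotates it by an angle that depends on the momentum, so the spin of a
wave packet becomes entangled with its motion~\cite{PST02,PT04}.  For
an unknown rotation alone, noiseless subsystems~\cite{Zan97,KLV00}
allow communication at an asymptotic rate of one qubit per
spin~\cite{BRS03}.  Bartlett and Terno~\cite{BT05} carried this idea
over to the Lorentz group.  They placed $N$ identical particles in a
lattice of wave packets and obtained $N-\log_2N$ invariant qubits for
spin 1/2, and $N-\frac12\log_2N$ for photons.  Their derivation treats
the packets as momentum eigenstates and the particles as
distinguishable.  It leaves uncorrected the spin-momentum
entanglement, which affects every particle at any nonzero width, as
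well as the effects of exchange.

Later work has treated continuous variables~\cite{KRM05}, partial
knowledge of the transformation~\cite{ASD15}, and a qubit carried by
two photons with perfectly correlated momenta~\cite{Bra09}.
Schlichtholz and Markiewicz~\cite{SM24} removed the requirement of
equal momenta, using states of fixed total momentum and the
multiplicities in the partial-wave decomposition~\cite{JW59,Mac62}.
That decomposition guarantees invariant subsystems to a sender who can
prepare arbitrary wave functions, entangled across all momenta and
spins.  It does not say whether they can be reached by choosing only
the spin state of independently prepared packets, or how many
invariant qubits fit into a given finite set of modes.

We address both questions, with no approximation of sharp momenta or
of distinguishability.  Take any normalizable packet, any lattice
spacing and any tolerance $\delta>0$, and translate the packet to $N$
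consecutive sites.  We show the following.

(a) After a change of at most $\delta$ in each packet, the spins or
helicities carry at least
\begin{equation}
  \label{eq:mainA}
  N-42\log_2N-O(\log\log N)
\end{equation}
qubits with \emph{zero error} under every Poincar\'e transformation.
Correcting arbitrary errors on $t$ particles costs at most
$8t\log_2(2N+1)$ further qubits.  If the particles may spread over
$N+43$ sites, they carry more than $N$ exactly invariant qubits for
large $N$.

(b) The unmodified massive Gaussian lattice of Ref.~\cite{BT05}, with
any fixed width, carries $N-62\log_2N-O(1)$ qubits with an error of at
most $2^{-N}$, uniformly over the group.

(c) With the packets of (a) or (b), any encoding in the spins loses at
least $\frac12\log_2N-O(1)$ qubits.  Generic packets do not carry even
one exactly invariant qubit.

All of (a) and (b) follows from one observation.  On a suitable class
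of packets, the Poincar\'e group produces only polynomially many
linearly independent errors, although it is not compact and leaves no
finite set of modes invariant.  The existence theorem of Knill,
Laflamme and Viola~\cite{KLV00} then supplies a code.  We treat
massive particles first and photons afterwards.  We set $\hbar=c=1$
and fix a unit of energy.  Constants implied by $O(\cdot)$ may depend
on the mass, the packet, the spacing and $\delta$, but not on $N$ or
on the transformation.

\section{A spin-$1/2$ wave packet}
\label{sec:single}

A particle of mass $m$ has a wave function $\psi(p)\in\mathbb{C}^2$
that is square integrable with respect to
${\rm d}\mu=(2\pi)^{-3}(2p^0)^{-1}{\rm d}^3\mathbf{p}$.  We use the
metric $(+,-,-,-)$ and write
$\tilde p=p^0+\mathbf{p}\cdot\boldsymbol\sigma$ and
$\bar p=p^0-\mathbf{p}\cdot\boldsymbol\sigma$.  A Poincar\'e
transformation is a pair $g=(x,A)$, where $x$ is a translation and
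$A\in{\rm SL}(2,\mathbb{C})$ induces the Lorentz transformation
$\Lambda$ through $\tilde p\mapsto A\tilde pA^\dag$.  With
$p'=\Lambda^{-1}p$, it acts as
\begin{equation}
  \label{eq:action}
  [U(g)\psi](p)=e^{ip\cdot x}\,W\psi(p')\,,
\end{equation}
where $W=L(p)^{-1}AL(p')$ is the Wigner rotation and
$L(p)=(m+\tilde p)/\sqrt{2m(m+p^0)}$ is a pure boost.

Fix $\tau>0$.  A \emph{polynomial packet} of degree at most $k$ is a
function
\begin{equation}
  \label{eq:packet}
  f(p)=\kappa(p)\,q_f(p)\,e^{-\tau p^0},\qquad \kappa=\sqrt{m+p^0}\,,
\end{equation}
where $q_f$ is a polynomial of degree at most $k$ in the four
components of $p$.  Let $\mathcal{P}_k$ be the span of the product
states $f\chi$, with $f$ of this form and $\chi\in\mathbb{C}^2$.  The
exponential is that of the relativistic coherent states of
Kaiser~\cite{Kai77}, whose overlaps are two-point functions at complex
points (see also~\cite{OW21}).  For $\tau=m/\Delta^2$ and $\Delta\ll m$
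it reduces to a Gaussian of width $\Delta$.

The factor $\kappa$ removes the square roots from the Wigner rotation.
Using $L(p)^{-1}=(m+\bar p)/\sqrt{2m(m+p^0)}$, $\bar p\tilde p=m^2$
and $A\tilde p'=\tilde p(A^\dag)^{-1}$, we find
\begin{align}
  \label{eq:G}
  G(p,A)&\equiv\kappa(p)\kappa(p')W \nonumber\\
  &=\tfrac12\bigl[(m+\bar p)A+(m+\tilde p)(A^\dag)^{-1}\bigr]\,.
\end{align}
For two polynomial packets $f$ and $h$, therefore,
\begin{multline}
  \label{eq:element}
  \langle f\chi|U(g)|h\chi'\rangle\\
  =\int{\rm d}\mu\;e^{ip\cdot Z}\,q_f(p)^*\,q_h(\Lambda^{-1}p)\,
  \chi^\dag G(p,A)\chi'\,,
\end{multline}
where $Z=x+i\tau(\hat t+\Lambda\hat t)$ and $\hat t=(1,0,0,0)$.  The
entries of $A^{-1}$ are linear in those of $A$.  Hence the factor
multiplying $e^{ip\cdot Z}$ is a polynomial, of degree at most
$2(k+2)$ in $p$ and at most $k+2$ in each of $A$ and its complex
conjugate $A^*$.  (These bounds leave room for photons.)

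Powers of $p$ in Eq.~(\ref{eq:element}) are derivatives with respect
to $Z$ of
\begin{equation}
  \label{eq:u}
  \int{\rm d}\mu\,e^{ip\cdot Z}=u(\zeta)
  =\frac{mK_1(m\sqrt{-\zeta})}{4\pi^2\sqrt{-\zeta}}\,,
  \quad \zeta=Z\cdot Z\,.
\end{equation}
Here ${\rm Im}\,Z$ is future timelike, so $\zeta\notin[0,\infty)$.  The
Klein-Gordon equation reads
\begin{equation}
  \label{eq:KG}
  4\zeta u''+8u'+m^2u=0\,,
\end{equation}
and it lets us eliminate all higher derivatives of $u$.  Let
$\mathcal{M}_r$ be the space of functions
$\zeta^{-r}(\alpha u+\beta u')$, with $\alpha$ and $\beta$ polynomials
in $Z$ of degree at most $3r$.  Clearly
$u\in\mathcal{M}_0$ and $\mathcal{M}_r\subset\mathcal{M}_{r+1}$.  By
Eq.~(\ref{eq:KG}), the derivative $\partial_\mu$ of such a function is
$\zeta^{-r-1}(\alpha_1u+\beta_1u')$, with
\begin{align}
  \alpha_1&=\zeta\,\partial_\mu\alpha-2rZ_\mu\alpha
            -\tfrac12m^2Z_\mu\beta\,,\nonumber\\
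  \beta_1&=\zeta\,\partial_\mu\beta-(2r+4)Z_\mu\beta+2\zeta Z_\mu\alpha\,,
\end{align}
and so lies in $\mathcal{M}_{r+1}$.  We conclude that every matrix
element of $U(g)$ between vectors of $\mathcal{P}_k$ has the form
\begin{equation}
  \label{eq:form}
  \zeta^{-2(k+2)}\bigl[\alpha(Z,A,A^*)\,u(\zeta)
  +\beta(Z,A,A^*)\,u'(\zeta)\bigr]\,,
\end{equation}
where $\alpha$ and $\beta$ are polynomials of degree at most $6(k+2)$
in $Z$ and at most $k+2$ in each of $A$ and $A^*$.  The same two
transcendental functions, at the same argument, occur for all pairs of
packets.

\section{Building a lattice from polynomial packets}
\label{sec:lattice}

Let Alice prepare $N$ identical particles in packets $f_1,\dots,f_N$
with a joint spin state $\xi\in(\mathbb{C}^2)^{\otimes N}$.  In terms
of creation operators $c^\dag$, her state is
\begin{equation}
  \label{eq:Phi}
  \Phi\xi=\sum_{\sigma_1,\dots,\sigma_N}\xi_{\sigma_1\cdots\sigma_N}\,
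  c^\dag(f_1\sigma_1)\cdots c^\dag(f_N\sigma_N)|{\rm vac}\rangle\,,
\end{equation}
where each $\sigma_n$ runs over a basis of $\mathbb{C}^2$.  We call the
range of $\Phi$ the \emph{spin space} of the packets.  It has dimension
$2^N$ whenever the $f_n$ are linearly independent, however much they
overlap.  For a lattice of spacing $a$ we have $f_n=e^{-inap_z}f$.
These packets are not polynomial, but we now show that polynomial
packets of moderate degree approximate them well.

We first approximate exponentials.  \emph{Let $0<\eta<1$,
${\rm Re}\,w\ge1$ and $|w|+3|\mathbf{r}|\le\theta$.  There is a
polynomial $q$ of degree at most
$4\lceil2\theta\ln(60\theta/\eta)\rceil$, depending continuously on $w$
and $\mathbf{r}$, such that}
\begin{equation}
  \label{eq:approx}
  \bigl|e^{-wp^0-i\mathbf{r}\cdot\mathbf{p}}-q(p)e^{-\theta p^0}\bigr|
  \le\eta\quad\text{for }p^0\ge|\mathbf{p}|\,.
\end{equation}

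To see this, let $\mathbf{e}_1,\dots,\mathbf{e}_4$ be unit vectors
pointing to the vertices of a regular tetrahedron, and put
$y_l=(p^0+\mathbf{e}_l\cdot\mathbf{p})/4\ge0$.  Then $\sum_ly_l=p^0$
and $3\sum_ly_l\mathbf{e}_l=\mathbf{p}$.  The exponential is thus a
product of four factors $e^{-s_ly_l}$, where
$s_l=w+3i\mathbf{r}\cdot\mathbf{e}_l$ satisfies ${\rm Re}\,s_l\ge1$ and
$|s_l|\le\theta$.  For each factor, the generating function of the
Laguerre polynomials gives
\begin{equation}
  e^{-sy}=(1-\rho)\sum_{j\ge0}\rho^jL_j(2\theta y)e^{-\theta y},
  \quad \rho=\frac{s-\theta}{s+\theta}\,,
\end{equation}
and $|L_j(2\theta y)|e^{-\theta y}\le1$ for $y\ge0$~\cite{Sze75}.
Because $1-|\rho|^2=4\theta\,{\rm Re}\,s/|s+\theta|^2\ge1/\theta$, the
terms with $j\ge J$ sum to at most $4\theta e^{-J/2\theta}$ in modulus.
This is at most $\eta/15$ for
$J=\lceil2\theta\ln(60\theta/\eta)\rceil$.  Each factor has modulus at
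most one, so the product of the four truncated series is in error by
at most $(1+\eta/15)^4-1\le\eta$.

Multiplying Eq.~(\ref{eq:approx}) by the square-integrable function
$F=\kappa e^{-p^0}$, we see that
$Fe^{-wp^0-i\mathbf{r}\cdot\mathbf{p}}$ is within $\eta\|F\|$ in norm of
a polynomial packet with $\tau=\theta+1$.  We use this in two ways.

First, let $f$ be any normalizable packet.  The functions
$Fe^{-p^0-i\mathbf{r}\cdot\mathbf{p}}$, $\mathbf{r}\in\mathbb{R}^3$,
span a dense subspace, by the uniqueness of the Fourier transform.  Fix
a finite combination of them within $\delta/3$ of $f$; it does not
depend on $N$.  Translation to site $n$ shifts each $\mathbf{r}$ by
$na\hat{\mathbf{z}}$.  A common $\theta=O(N)$ and a constant $\eta$
therefore bring every $f_n$ within $2\delta/3$ of a polynomial packet.
We may take $k\ge N$, so that there are at least $N$ independent
polynomial packets, and an arbitrarily small further change makes the
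approximants linearly independent.  We obtain linearly independent
polynomial packets $f_n'$ with
\begin{equation}
  \label{eq:general}
  \|f_n'-f_n\|\le\delta\,,\qquad k=O(N\log N)\,.
\end{equation}

Second, let $f\propto e^{-\mathbf{p}^2/2\Delta^2}$ be the Gaussian of
Ref.~\cite{BT05}.  With $E=p^0$, we have
\begin{equation}
  f/F\propto e^{-E}\,(E+m)^{-1/2}\,e^{2E-E^2/2\Delta^2}\,.
\end{equation}
The second factor equals
$\pi^{-1/2}\int_0^\infty s^{-1/2}e^{-ms}e^{-sE}{\rm d}s$.  The third is
a Fourier integral over $e^{-is'E}$, with a weight of modulus
proportional to $e^{-\Delta^2s'^2/2}$.  Thus
$f/F=\int e^{-wE}{\rm d}\omega(w)$, with $w=1+s+is'$ and a finite complex
measure $\omega$ whose tails decay exponentially.  Cutting the integral
off at $|w|=O(N)$ changes it by at most $4^{-N}$, uniformly in $E$.
We apply Eq.~(\ref{eq:approx}) under the remaining integral, with
$\theta=O(N)$ and $\eta=4^{-N}$.  This gives polynomial packets with
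\begin{equation}
  \label{eq:gauss}
  \|f_n'-f_n\|=O(4^{-N})\,,\qquad k=O(N^2)\,.
\end{equation}

\section{Exact encoding in many particles}
\label{sec:encoding}

We now let $U(g)$ act on Fock space.  Let $Y$ denote any
normal-ordered product of at most $t$ creation and at most $t$
annihilation operators, of arbitrary one-particle states.  Linear
combinations of such products, and their limits, describe any loss,
addition or disturbance of up to $t$ particles.  The family is the same
in every frame, and for $t=0$ it contains only the identity.
Orthonormal vectors $v_1,\dots,v_d$ form an \emph{exact code} if they
obey the Knill-Laflamme conditions~\cite{KL97}
\begin{equation}
  \label{eq:KL}
  \langle Xv_i|X'v_j\rangle=\gamma(X,X')\,\delta_{ij}
\end{equation}
for all $X$ and $X'$ of the form $U(g)Y$.  These conditions are
necessary if Bob is to decode perfectly without knowing $X$.

They are also sufficient, and they give invariance in the sense sought
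in Ref.~\cite{BT05}.  By Eq.~(\ref{eq:KL}), the map
\begin{equation}
  \label{eq:subsystem}
  Xv_j\mapsto Xv_1\otimes|j\rangle
\end{equation}
preserves inner products.  It therefore identifies the closed span of
the vectors $Xv_j$ with a tensor product
$\mathcal{K}\otimes\mathbb{C}^d$.  This span is invariant under the
group, and $U(g)$ acts on $\mathcal{K}$ alone.  The factor
$\mathbb{C}^d$ is a noiseless subsystem.  Its operators commute with
every $U(g)$, so all inertial observers agree on the logical state and
on the logical operations.  Bob decodes by discarding $\mathcal{K}$,
and this works for every prior distribution on the group.

Our main result is the following.  \emph{Let $\mathfrak{h}$ be a
$K$-dimensional subspace of $\mathcal{P}_k$, let $\mathcal{V}$ be any
nonzero subspace of the $N$-particle states built from $\mathfrak{h}$,
and put $\nu=N(k+2)$.  For every $t\ge0$, $\mathcal{V}$ contains an exact
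code whose dimension $d$ satisfies}
\begin{multline}
  \label{eq:main}
  \log_2d\ge\log_2\dim\mathcal{V}-20\log_2(\nu+1)\\
  -2\log_2(N+1)-8t\log_2(K+1)-12\,.
\end{multline}
The bound involves neither $m$ nor $\tau$.

We begin by counting errors.  A matrix element of $U(g)$ between
$N$-particle states built from $\mathfrak{h}$ is a linear combination of
determinants of one-particle matrix elements.  Every term, including
every exchange term, is a product of $N$ functions of the form
(\ref{eq:form}).  The matrix element is therefore
\begin{equation}
  \label{eq:Nform}
  \zeta^{-2\nu}\sum_{j=0}^N\alpha_j(Z,A,A^*)\,
  u(\zeta)^j\,u'(\zeta)^{N-j}\,,
\end{equation}
where each $\alpha_j$ has degree at most $6\nu$ in $Z$ and at most $\nu$
in each of $A$ and $A^*$.  There are
$\binom{6\nu+4}{4}\le54(\nu+1)^4$ monomials in $Z$.  Modulo the relation
$\det A=1$, the polynomials in $A$ span a space of dimension
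$\binom{\nu+4}{4}-\binom{\nu+2}{4}\le(\nu+1)^3$, and likewise for
$A^*$.  As functions of $g$, all the matrix elements thus lie in a
single space of dimension at most
\begin{equation}
  \label{eq:D}
  D=54(N+1)(\nu+1)^{10}\,.
\end{equation}
The same bound holds in each sector with fewer particles.

Next, $X^\dag X'=Y^\dag U(g)Y'$ for some $g$.  We normal order this
expression, using $U(g)c^\dag(\psi)=c^\dag(U(g)\psi)U(g)$ and its
counterpart for $c(\psi)$.  The result is a combination of terms with
at most $2t$ creation operators to the left of $U(g)$ and at most $2t$
annihilation operators to its right.  On states built from
$\mathfrak{h}$, the operator $c(\psi)$ depends only on the projection of
$\psi$ onto $\mathfrak{h}$.  Let $P$ project onto $\mathcal{V}$, and let
$B$ and $B'$ run over products of at most $2t$ annihilation operators
from a basis of $\mathfrak{h}$.  Every $PX^\dag X'P$ then belongs to
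\begin{equation}
  \mathcal{E}={\rm span}\{PB^\dag U(g)B'P\}\,.
\end{equation}
There are at most $(K+1)^{4t}$ pairs $B,B'$.  For each pair, expanding
the matrix elements in a basis of the function space above shows that
the operators span at most $D$ dimensions.  Hence
$D'\equiv\dim\mathcal{E}\le(K+1)^{4t}D$.  The space $\mathcal{E}$ is
closed under adjoints and contains $P$, so it has a Hermitian basis
$P,E_1,\dots,E_{D'-1}$.

The remaining step is the argument of Knill, Laflamme and
Viola~\cite{KLV00}, which has also been used for spin and bosonic
codes~\cite{AAB25}.  We repeat it for completeness.  Choose unit vectors
$b_1,b_2,\dots$ in $\mathcal{V}$, each orthogonal to the spaces
$\mathcal{E}b_i$ of all its predecessors.  This yields
$T\ge\dim\mathcal{V}/D'$ vectors, with $\langle b_i|E|b_j\rangle=0$ for
$i\ne j$ and $E\in\mathcal{E}$.  Assign to $b_i$ the point in
$\mathbb{R}^{D'-1}$ with coordinates $\langle b_i|E_l|b_i\rangle$.
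Tverberg's theorem~\cite{Tve66} states that any $(d-1)D'+1$ or more
points in $\mathbb{R}^{D'-1}$ can be divided into $d$ classes whose
convex hulls have a common point.  It applies with
$d=\lceil T/D'\rceil$.  If $\pi_i$ are the weights that represent the
common point in the $j$th class, put $v_j=\sum_i\sqrt{\pi_i}\,b_i$, the
sum running over that class.  These vectors are orthonormal, and every
element of $\mathcal{E}$ has the same diagonal entries and no
off-diagonal entries between them.  They satisfy Eq.~(\ref{eq:KL}), and
$d\ge\dim\mathcal{V}/D'^2$.  As $54^2<2^{12}$, this proves
Eq.~(\ref{eq:main}).

To obtain (a), let $\mathcal{V}$ be the spin space of the packets
(\ref{eq:general}).  Then $\dim\mathcal{V}=2^N$, $K=2N$ and
$\nu=O(N^2\log N)$, so Eq.~(\ref{eq:main}) gives Eq.~(\ref{eq:mainA})
and the stated cost of $t$ errors.  The codewords have the form
(\ref{eq:Phi}): the packets are fixed, and Alice chooses only the spin
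state.  With $N+43$ sites, let $\mathcal{V}$ instead be spanned by all
states in which $N$ sites are singly occupied.  Its dimension is
$2^N\binom{N+43}{43}\ge2^NN^{43}/43!$, so for $t=0$ and large $N$ we get
$d>2^N$.

To obtain (b), we transfer a code from the packets (\ref{eq:gauss}) to
the Gaussians themselves.  Let $\varrho(p_z)$ be the marginal density of
$|f|^2{\rm d}\mu$, which is continuous and positive.  Restricting the
integral to one period, we have for any spinors $\chi_n$
\begin{align}
  \Bigl\|\sum_nf_n\chi_n\Bigr\|^2
  &=\int{\rm d}p_z\,\varrho(p_z)\Bigl|\sum_ne^{-inap_z}\chi_n\Bigr|^2
  \nonumber\\
  &\ge\frac{2\pi}{a}\min_{|p_z|\le\pi/a}\varrho(p_z)\sum_n|\chi_n|^2\,.
\end{align}
The linear map $R:f_n\chi\mapsto f_n'\chi$ therefore satisfies
$\|R-1\|=O(\sqrt N4^{-N})$ on its domain.  For large $N$,
$R^{\otimes N}$ maps the Gaussian spin space bijectively onto the spin
space of the $f_n'$, and it differs from the identity by
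$\epsilon=O(N^{3/2}4^{-N})$.  Let $V'$ be the encoding isometry of an
exact code in the latter space.  The map $(R^{\otimes N})^{-1}V'$ is
within $\epsilon_1=\epsilon/(1-\epsilon)$ of $V'$, so its singular values
are within $\epsilon_1$ of one.  The isometry $V$ in its polar
decomposition takes values in the Gaussian spin space and obeys
$\|V-V'\|\le2\epsilon_1$.  If Alice encodes with $V$ and Bob uses the
decoder of $V'$, then for every $g$ the resulting channel is within
$4\epsilon_1$ of the identity in diamond norm.  For large $N$ this is
less than $2^{-N}$.  Here $\nu=O(N^3)$, so Eq.~(\ref{eq:main}) with
$t=0$ gives $N-62\log_2N-O(1)$ qubits.

\section{Limits on encoding in spin}
\label{sec:limits}

We now prove (c).  Only rotations about the $z$-axis and translations
along it are needed.  The rotations are generated by $J_z=L_z+S_z$,
where $L_z$ acts on the momenta and $S_z$ on the spins.

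\emph{If each of the linearly independent packets $f_n$ is a finite sum
of eigenfunctions of $L_z$, every exact code in their spin space has}
\begin{equation}
  \label{eq:upper}
  d\le\binom{N}{\lfloor N/2\rfloor}\le\frac{2^N}{\sqrt N}\,.
\end{equation}
This covers all polynomial packets.  Let $\mathcal{V}_\ell$ be the
subspace of the spin space on which $L_z\le\ell$.  It is invariant under
rotations of the spins alone.  The quotients
$\mathcal{Q}_\ell=\mathcal{V}_\ell/\mathcal{V}_{\ell-1}$ together contain
the same spin multiplets as $(\mathbb{C}^2)^{\otimes N}$, and there are
$\binom{N}{\lfloor N/2\rfloor}$ of these.  Let $M$ be the largest value
of $J_z$ that occurs in the code.  The projector onto $J_z=M$ is a
weighted average of rotations.  By Eq.~(\ref{eq:KL}) it compresses to a
positive multiple of the identity on the code, so it annihilates no
nonzero codeword.  Now write a codeword as $\sum_sv^{(s)}$, where
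$v^{(s)}$ has $S_z=s$.  Since $J_z\le M$ on the code,
$v^{(s)}\in\mathcal{V}_{M-s}$.  If all the classes of the $v^{(s)}$ in
$\mathcal{Q}_{M-s}$ vanished, the codeword would have no component with
$J_z=M$.  The code thus maps injectively into the direct sum over $s$ of
the $S_z=s$ subspaces of $\mathcal{Q}_{M-s}$.  Each quotient enters with
at most one value of $s$, so each multiplet contributes at most one
dimension.  This proves Eq.~(\ref{eq:upper}).

For the Gaussian lattice the bound survives a finite error.  These
packets are axially symmetric, so $J_z=S_z$ on their spin space.  A
uniformly random rotation about the axis has as Kraus operators the
projectors $\Pi_s$ onto $S_z=s$, of rank at most
$\binom{N}{\lfloor N/2\rfloor}$.  For an encoding isometry $V$ and a
decoder with Kraus operators $R_i$, the Cauchy-Schwarz inequality bounds
the entanglement fidelity by
\begin{align}
  \frac1{d^2}\sum_{i,s}|{\rm Tr}\,R_i\Pi_sV|^2
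  &\le\frac1{d^2}\sum_s{\rm Tr}\,\Pi_s\;{\rm Tr}\,V^\dag\Pi_sV\nonumber\\
  &\le\frac1d\binom{N}{\lfloor N/2\rfloor}\,.
\end{align}
Any fixed positive fidelity therefore costs $\frac12\log_2N-O(1)$
qubits.

Finally, some shaping of the packets is needed for exactness.  \emph{For
each $N$, there is an open dense set of tuples $(f_1,\dots,f_N)$ whose
spin space contains no exact code with $d\ge2$.}  Let $g$ be a rotation
by $\varphi$ about the $z$-axis combined with a translation along it, and
let $U_0(g)$ be its action on the packets.  With $P_\pi$ permuting the
spins and $\Pi_s$ now acting on $(\mathbb{C}^2)^{\otimes N}$,
\begin{gather}
  \Phi^\dag U(g)\Phi=\sum_{\pi,s}C_{\pi s}(g)\,P_\pi\Pi_s\,,\nonumber\\
  C_{\pi s}(g)={\rm sgn}(\pi)\,e^{-is\varphi}
  \prod_n\langle f_n|U_0(g)|f_{\pi(n)}\rangle\,.
\end{gather}
Suppose that the $(N+1)N!$ functions $C_{\pi s}$ are linearly
independent.  For codewords $v_j=\Phi\xi_j$, Eq.~(\ref{eq:KL}) then
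gives $\langle\xi_i|O|\xi_j\rangle\propto\delta_{ij}$ for every $O$ in
the span of the $P_\pi\Pi_s$.  By Schur-Weyl duality, each eigenspace of
$S_z$ is a sum of inequivalent irreducible representations of the
symmetric group.  The span therefore contains the projectors onto all
the vectors of some orthonormal basis.  For such a projector the matrix
$\langle\xi_i|O|\xi_j\rangle$ has rank at most one, and so it vanishes if
$d\ge2$.  This forces every $\xi_j$ to vanish, a contradiction.

It remains to show that independence is generic.  Take a normalized,
axially symmetric packet $h_0$ for which the marginal density of $p_z$
is uniform on $[-\pi,\pi]$.  Its translates $h_y$ by integers $y$ along
the axis are orthonormal.  List the permutations as
$\pi_1,\dots,\pi_Q$, with $Q=N!$.  Choose distinct multiples $y(j,n)$ of
$3Q$, and put
\begin{equation}
  f_n=\sum_{j=1}^Q\bigl(h_{y(j,n)}+h_{y(j,\pi_j(n))+j}\bigr)\,.
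\end{equation}
For a translation by $j\in\{1,\dots,Q\}$ and any $\varphi$, we have
$\langle f_n|U_0(g)|f_{n'}\rangle=\delta_{n',\pi_j(n)}$, so
$C_{\pi s}=\pm\delta_{\pi,\pi_j}e^{-is\varphi}$.  Evaluating the
$C_{\pi s}$ at these $Q$ translations and at the $N+1$ angles
$\varphi=2\pi l/(N+1)$ gives an invertible square matrix.  With the group
elements held fixed, its determinant is a continuous polynomial in the
packets and their conjugates.  It is not identically zero, so it is
nonzero on an open dense set.

This is consistent with (a).  For each $N$ the packets that admit an
exact code form a nowhere dense set, but for large $N$ that set passes
within $\delta$ of any given lattice.

\section{Photons}

For photons the two components of $\psi$ are the helicities $\pm1$.  The
matrix $\tilde p$ now has rank one, and
$\tilde p=\lambda(p)\lambda(p)^\dag$ with
\begin{equation}
  \lambda(p)=\frac{1}{\sqrt{p^0+p_z}}
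  \begin{pmatrix}p^0+p_z\\p_x+ip_y\end{pmatrix}.
\end{equation}
The Wigner angle $\vartheta$ is defined by
$A\lambda(p')=e^{-i\vartheta/2}\lambda(p)$, and Eq.~(\ref{eq:action})
holds with $W={\rm diag}(e^{-i\vartheta},e^{i\vartheta})$.  We define
polynomial packets by Eq.~(\ref{eq:packet}), but with
\begin{equation}
  \kappa(p)=\lambda_1(p)^2=p^0+p_z\,.
\end{equation}
Multiplying the first component of
$A^{-1}\lambda(p)=e^{i\vartheta/2}\lambda(p')$ by the real number
$\lambda_1(p)$ gives
\begin{equation}
  \Gamma\equiv(A^{-1}\tilde p)_{11}
  =e^{i\vartheta/2}\lambda_1(p)\lambda_1(p')\,.
\end{equation}
Eq.~(\ref{eq:G}) is therefore replaced by
\begin{equation}
  G(p,A)={\rm diag}\bigl(\Gamma^{*2},\Gamma^2\bigr)\,.
\end{equation}
This is a polynomial of degree two in $p$ and at most two in each of $A$
and $A^*$, so the degree bounds of Sec.~\ref{sec:single} hold.  The
function in Eq.~(\ref{eq:u}) becomes $u=-1/(4\pi^2\zeta)$, which
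satisfies Eq.~(\ref{eq:KG}) with $m=0$.  With permanents in place of
determinants, the proof of Eq.~(\ref{eq:main}) is unchanged.

The function $F=\kappa e^{-p^0}$ is again square integrable and nonzero
almost everywhere, so Eq.~(\ref{eq:general}) holds for every
normalizable photon packet.  Thus (a) holds for photons, with no
paraxial or monochromatic approximation.

A rotation by $\varphi$ about the $z$-axis has $\vartheta=\varphi$.
Regarding the helicity label formally as a spin 1/2, we have
$J_z=L_z+2S_z$.  The two results on exact codes in Sec.~\ref{sec:limits}
then follow as before, with $M-2s$ in place of $M-s$, with the angles
halved, and without the sign of the permutation.

\section{Discussion}

Ref.~\cite{BT05} distinguishes three effects of a change of frame: the
Wigner rotation, the entanglement of spin with momentum, and ignorance
of the transformation.  The encodings found here remove all three
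exactly, together with unknown translations and the effects of exchange.
For the spin spaces of our lattices, the number of qubits lost is
$\Theta(\log N)$, the same order as for rotations alone~\cite{BRS03}.
Eq.~(\ref{eq:main}) also applies when orbital degrees of freedom carry
information, since $\mathcal{V}$ is arbitrary.

This has a price.  Alice chooses only a spin state, but Bob's decoder
acts jointly on spins and momenta, because the subsystem of
Eq.~(\ref{eq:subsystem}) is not a subsystem of the spins in every frame.
The particles are assumed to be free.  The codes are shown to exist, and
we have no efficient way to find or implement them.  Our constants are
also large, so the bounds are informative only for large $N$; without
vacant sites, the exact count (\ref{eq:mainA}) is below the idealized
count of Ref.~\cite{BT05} by a logarithmic term.  The optimal
coefficient of $\log_2N$ for our lattices lies between $\frac12$ and
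$42$.  It remains to determine it, and to decide whether the unmodified
Gaussian lattice admits an exact code.

\end{document}
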